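# A short proof of the hard Lefschetz theorem for Sasakian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the hard Lefschetz theorem of Cappelletti-Montano, De Nicola and Yudin, including the explicit inverse on harmonic forms and the independence of the metric. A harmonic form on a compact Sasakian manifold is a pair of basic forms solving a coupled first-order system. The local Kähler identity $[\Delta,L]=0$ and an integration by parts show that this system decouples. The rest is linear algebra and Poincaré duality.

## 1. The theorem and its earlier proofs

Let $(M,\eta,g)$ be a compact Sasakian manifold of dimension $2n+1$, without boundary, with Reeb field $\xi$. Put $\Phi=\frac12 d\eta$ and $L=\Phi\wedge\,$, and let $\Lambda$ be the pointwise adjoint of $L$. Write $(\cdot,\cdot)$ for the $L^2$ product of forms and $d^*$ for the codifferential of $M$. Let $\mathcal H^k$ be the space of harmonic $k$-forms, that is, those killed by $d$ and $d^*$.

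**Theorem** ([CDY, Theorems 3.6 and 4.5]). *Let $0\le p\le n$, put $r=n-p$, and set $F\alpha=\eta\wedge L^r\alpha$.*

**(A)** *$F$ maps $\mathcal H^p$ isomorphically onto $\mathcal H^{2n+1-p}$, with inverse $(r!)^{-2}\Lambda^r i_\xi$. Through harmonic representatives it therefore defines an isomorphism*
$$\mathrm{Lef}_p\colon H^p(M)\to H^{2n+1-p}(M).$$

**(B)** *If $\beta$ is any closed $p$-form with $i_\xi\beta=0$ and $L^{r+1}\beta=0$, then $\mathrm{Lef}_p[\beta]=[F\beta]$. Every class has such a representative. In particular, $\mathrm{Lef}_p$ is the same for all Sasakian metrics compatible with $\eta$.*

### Earlier proofs

- **The original proof** [CDY] starts from Fujitani's commutator formulas [Fu] and from Tachibana's theorem [Ta] that harmonic forms of degree at most $n$ are horizontal and primitive. It obtains (A) from a chain of eigenspaces of the Laplacian. It obtains (B) from the Green operator and an auxiliary second-order operator.

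- **Lin** [Li] proves the cohomological statement from El Kacimi-Alaoui's transverse hard Lefschetz theorem [EK], the Gysin sequence and an odd-dimensional symplectic $d\delta$-lemma.

- **Ornea and Verbitsky** [OV, §6] give a conceptual proof of the description of $\mathcal H^k$ by basic harmonic forms, which goes back to Tachibana (see also [BG, Proposition 7.4.13]). They develop transverse Hodge theory and use it to compute $H^*(M)$ from basic cohomology. With Lefschetz linear algebra, their description gives (A). This is the simplest earlier route to (A) that I know.

- **Case** [Ca] reproves the cohomological theorem using Hodge theory for the Rumin complex. **Kitaoka** [Ki] shows that Rumin's harmonic forms are the usual ones, and so reproves Tachibana's theorem.

Recently, Habib, Richardson and Wolak [HRW] obtained Kähler-type identities and a formula for the Hodge Laplacian on all forms of a Sasakian manifold. We will not need these.

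### What is new

The theorem and the description of $\mathcal H^k$ are known. The contribution is the proof, in two places.

1. **Lemma 2 determines all harmonic forms by a few lines of calculation.** It replaces Tachibana's theorem, transverse Hodge theory with the Gysin sequence, and the Rumin complex in the respective routes above. As a result, the isomorphism of harmonic spaces is proved without elliptic theory, cohomology or curvature computations. To my knowledge this argument is new.

2. **Part (B) follows from Stokes' theorem and Poincaré duality.** We use the graded symmetry of the pairing $\int_M F\alpha\wedge\alpha'$. This symmetry appears in [CDY, §5], where it is applied after (B) to study Betti numbers. Here it proves (B).

The only inputs are the local facts in Section 2 and, for the statements about cohomology, the ordinary Hodge theorem and Poincaré duality on $M$. The Hodge theorem is needed even to define $\mathrm{Lef}_p$.

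## 2. Standard facts

We use the usual local description of a Sasakian manifold [BG, Chapters 6–7]. The field $\xi$ is a unit Killing field, and $\eta=g(\xi,\cdot)$. On a flow box of $\xi$, with projection $\pi\colon V\times I\to V$, we have
$$g=\eta\otimes\eta+\pi^*h,\qquad \Phi=\pi^*\omega,$$
where $(V,h,\omega)$ is a Kähler manifold of complex dimension $n$.

A form $a$ is *basic* if $i_\xi a=0$ and $\mathcal L_\xi a=0$. Equivalently, on each flow box it is pulled back from $V$. Let $B=\bigoplus_{k=0}^{2n}B^k$ be the space of basic forms on $M$.

Let $\star$ be the Hodge star of the bundle $\ker\eta$, oriented by $\Phi^n$. The operators
$$d,\qquad L,\qquad \Lambda,\qquad \delta=-\star d\,\star,\qquad \Delta=d\delta+\delta d$$
act on $B$, and on each flow box they are the usual operators of $V$. Thus $\delta$ and $\Delta$ always denote transverse operators, and $\delta$ should not be confused with $d^*$.

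The following textbook identities hold on every Kähler manifold, compact or not [Hu, Propositions 1.2.26 and 3.1.12]. They are local, so they hold on $B$:
$$[\Lambda,L]=n-k\quad\text{on }B^k, \tag{1}$$
$$[d,L]=0,\qquad[\Delta,L]=[\Delta,\Lambda]=0. \tag{2}$$

The operator $\delta$ is adjoint to $d$ on $B$. To see this, orient $M$ by $\eta\wedge\Phi^n$, take $a\in B^k$ and $a'\in B^{k+1}$, and put $c=a\wedge\star a'$. Then $dc=da\wedge\star a'-a\wedge\star\delta a'$, so by Stokes' theorem
$$(da,a')-(a,\delta a')=\int_M\eta\wedge dc=\int_M d\eta\wedge c=0.$$
The last integrand vanishes because it is basic of degree $2n+1$.

It follows that $(\Delta a,a)=\|da\|^2+\|\delta a\|^2$, and hence
$$K:=\{a\in B:\Delta a=0\}=\{a\in B: da=\delta a=0\}.$$
By (2), both $L$ and $\Lambda$ preserve $K$. Write $K^k=K\cap B^k$.

## 3. The harmonic equations decouple

**Lemma 1.** *The harmonic forms on $M$ are exactly the forms $a+\eta\wedge b$ with $a,b\in B$ and*
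$$\delta a=0,\qquad db=0,\qquad da=-2Lb,\qquad \delta b=2\Lambda a. \tag{3}$$

*Proof.* Since $\xi$ is Killing, $\mathcal L_\xi$ commutes with $d^*$. A harmonic form $\alpha$ is therefore invariant under $\xi$:
$$\|\mathcal L_\xi\alpha\|^2=(di_\xi\alpha,\mathcal L_\xi\alpha)=(i_\xi\alpha,\mathcal L_\xi d^*\alpha)=0.$$
Every invariant form $\alpha$ can be written uniquely as $a+\eta\wedge b$ with $a,b\in B$, by taking $b=i_\xi\alpha$. Moreover $\|\alpha\|^2=\|a\|^2+\|b\|^2$, and
$$d(a+\eta\wedge b)=(da+2Lb)-\eta\wedge db. \tag{4}$$
Because $d^*$ preserves invariant forms, it is given on them by the adjoint of (4):
$$d^*(a+\eta\wedge b)=\delta a+\eta\wedge(2\Lambda a-\delta b). \tag{5}$$
The vanishing of (4) and (5) is the system (3). ∎

The key point is that both sides of each coupled equation in (3) vanish separately.

**Lemma 2.** *If $a,b\in B$ satisfy (3), then $da=0$ and $\delta b=0$. Consequently, for every $k$,*
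$$\mathcal H^k=(K^k\cap\ker\Lambda)\ \oplus\ \eta\wedge(K^{k-1}\cap\ker L). \tag{6}$$

*Proof.* Put $u=da$ and $v=\delta b$, so that $du=0$ and $\delta v=0$. The first two equations of (3) give $\Delta a=\delta u$ and $\Delta b=dv$. Apply $\Delta$ to the other two equations, $u=-2Lb$ and $v=2\Lambda a$. By (2),
$$d\delta u=-2\,dLv,\qquad \delta dv=2\Lambda\delta u.$$
Pair the first identity with $u$ and the second with $v$:
$$\|\delta u\|^2=-2(Lv,\delta u),\qquad \|dv\|^2=2(Lv,\delta u).$$
Adding these gives $\delta u=0$ and $dv=0$. Hence
$$\|u\|^2=(a,\delta u)=0,\qquad \|v\|^2=(b,dv)=0.$$

So (3) implies $a,b\in K$, $\Lambda a=0$ and $Lb=0$. These conditions clearly imply (3), and (6) follows from Lemma 1. ∎

## 4. Proof of (A)

What remains is the usual $\mathfrak{sl}_2$ calculation. By (1),
$$\|Lc\|^2-\|\Lambda c\|^2=(n-k)\|c\|^2\qquad(c\in B^k).$$
Thus $L$ is injective on $B^k$ for $k<n$, and $\Lambda$ is injective on $B^k$ for $k>n$. In each degree, one summand of (6) therefore vanishes:
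$$\mathcal H^p=P:=K^{n-r}\cap\ker\Lambda,\qquad \mathcal H^{2n+1-p}=\eta\wedge Q,\quad Q:=K^{n+r}\cap\ker L. \tag{7}$$

Let $a\in P$ and $b\in Q$. Repeated use of (1), together with $\sum_{i=0}^{j-1}(r-2i)=j(r-j+1)$, gives for $j\ge1$
$$\Lambda L^ja=j(r-j+1)L^{j-1}a,\qquad L\Lambda^jb=j(r-j+1)\Lambda^{j-1}b. \tag{8}$$
Take $j=r+1$. The right-hand sides vanish, and the injectivity just noted yields
$$L^{r+1}a=0,\qquad \Lambda^{r+1}b=0. \tag{9}$$
Since $L$ and $\Lambda$ preserve $K$, this shows that $L^rP\subset Q$ and $\Lambda^rQ\subset P$. Applying (8) for $j=r,\dots,1$ gives
$$\Lambda^rL^ra=(r!)^2a,\qquad L^r\Lambda^rb=(r!)^2b.$$
So $L^r\colon P\to Q$ is an isomorphism with inverse $(r!)^{-2}\Lambda^r$. Finally, $b\mapsto\eta\wedge b$ is an isomorphism $Q\to\eta\wedge Q$ with inverse $i_\xi$. By (7), this proves (A). ∎

## 5. Proof of (B)

Let $\beta$ be a closed $p$-form with $L^{r+1}\beta=0$. Then $F\beta$ is closed, since $dF\beta=2L^{r+1}\beta$. Write $\beta=\alpha+d\gamma$ with $\alpha$ harmonic.

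For every $\alpha'\in\mathcal H^p$, the form $F\alpha'$ is closed by (A). Stokes' theorem gives
$$\int_M(F\beta-F\alpha)\wedge\alpha'=\int_M\eta\wedge\Phi^r\wedge d\gamma\wedge\alpha'=(-1)^p\int_MF\alpha'\wedge d\gamma=0.$$
The forms $\alpha'$ represent all of $H^p(M)$. By Poincaré duality,
$$[F\beta]=[F\alpha]=\mathrm{Lef}_p[\beta].$$

By (7) and (9), the harmonic representative $\alpha$ of any class satisfies $i_\xi\alpha=0$ and $L^{r+1}\alpha=0$. So every class has a representative of the required kind. The conditions on $\beta$ and the formula for $F\beta$ involve only $\eta$. Hence $\mathrm{Lef}_p$ does not depend on the compatible Sasakian metric. ∎

## 6. By-products

Three results that surround the theorem in [CDY] follow at once.

**Tachibana's theorem.** Equation (7) shows that harmonic forms of degree at most $n$ are killed by $i_\xi$ and $\Lambda$. It also shows that those of degree at least $n+1$ are killed by $\eta\wedge$ and $L$. These facts are inputs in [CDY].

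**The eigenforms of [CDY, §3].** Let $\alpha\in\mathcal H^p$ and $1\le j\le r$. By (4), (5) and (8), the form $L^j\alpha$ is closed, the form $\eta\wedge L^{j-1}\alpha$ is coclosed, and
$$d(\eta\wedge L^{j-1}\alpha)=2L^j\alpha,\qquad d^*(L^j\alpha)=2j(r-j+1)\,\eta\wedge L^{j-1}\alpha.$$
Both forms therefore lie in the eigenspace of $dd^*+d^*d$ with eigenvalue $4j(r-j+1)$.

**Betti numbers.** By (A) and Poincaré duality, the pairing $\int_MF\alpha\wedge\alpha'$ on $\mathcal H^p$ is nondegenerate. It is skew-symmetric when $p$ is odd. So $b_p(M)$ is even for odd $p\le n$, as in [Fu] and [CDY, §5].
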